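\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rej}{Rej}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A rigid flag for every Cowen-Douglas operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji, Jiang, Keshari and Misra proved that the flag of a triangular Cowen-Douglas operator is rigid if its diagonal entries have rank one and its superdiagonal entries are non-zero intertwiners. We show that every Cowen-Douglas operator has a canonical rigid flag, whose diagonal blocks are semisimple in a suitable sense. All intertwiners between quasi-similar operators are triangular with respect to these flags, and the unitary ones are diagonal. For an ordered diagonal we find a necessary and sufficient condition for a given flag to be rigid, with no intertwining assumption on the entries. Rigidity is also obtained for commuting tuples and for blocks of higher rank. Examples show that the results cannot be strengthened in three natural ways.
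\end{abstract}

\maketitle

\section{Introduction}
Throughout, Hilbert spaces are complex and separable and operators are bounded. The class we study is due to Cowen and Douglas \cite{cd}. We give the definition for commuting tuples, as in \cite{cs}.

\begin{defn}
Let $\Omega\subseteq\mathbb C^d$ be open and connected. A commuting tuple $T=(T^{(1)},\ldots,T^{(d)})$ on a Hilbert space $\cH$ belongs to $B_n(\Omega)$, and is said to have rank $n$, if
\begin{enumerate}
\item for each $w\in\Omega$, the operator $x\mapsto\big((T^{(k)}-w_k)x\big)_{k=1}^d$ has closed range and its kernel $E_T(w)$ has dimension $n$;
\item the spaces $E_T(w)$, $w\in\Omega$, span a dense subspace of $\cH$.
\end{enumerate}
\end{defn}

The spaces $E_T(w)$ form a holomorphic Hermitian vector bundle $E_T$, and the fibres over any non-empty open set already span $\cH$. For $n=1$, the curvature $\mathcal K_T$ of this bundle determines $T$ up to unitary equivalence \cite{cd,cs}. To use this in higher rank one may write an operator $T\in B_n(\Omega)$, $d=1$, as an upper triangular matrix with diagonal entries in $B_1(\Omega)$. This is always possible \cite{jw}, but in infinitely many ways, so the entries are not invariants of $T$.

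Ji, Jiang, Keshari and Misra \cite{jjkm} found a class in which this ambiguity disappears. Their class $\mathcal FB_n(\Omega)$ consists of the upper triangular matrices with diagonal entries $T_0,\ldots,T_{n-1}\in B_1(\Omega)$ whose superdiagonal entries satisfy $S_{i,i+1}\ne0$ and $T_iS_{i,i+1}=S_{i,i+1}T_{i+1}$.

\begin{thm}[\cite{jjkm}]\label{old}
An invertible operator intertwining two members of $\mathcal FB_n(\Omega)$ is upper triangular, and a unitary one is diagonal.
\end{thm}

The published version of \cite{jjkm} deduces a complete set of unitary invariants for $\mathcal FB_n(\Omega)$. Similarity in a subclass is studied in \cite{jjk}, and a version of the class for tuples, with diagonal entries of rank one, appears in \cite{jjkx}. The closest later result is that of Xie, Ji, Xu and Ji \cite{xjxj}. They extend triangularity to quasi-similarities, taking the diagonal entries from any class of operators in which non-zero intertwiners have dense range. In all of these papers the flag is given in advance, and the superdiagonal entries are required to intertwine.

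In this paper we remove both requirements. First, we attach a flag to \emph{every} member of $B_n(\Omega)$. Every intertwiner between quasi-similar tuples is triangular with respect to these flags, and every unitary intertwiner is diagonal (Theorem \ref{main}). The diagonal blocks are semisimple. Roughly, this means that they are direct sums of \emph{bricks} which are pairwise equal or disjoint, a brick being a tuple whose commutant has no non-zero element that is singular on every fibre. Each member of $B_1(\Omega)$ is a brick. On $\mathcal FB_n(\Omega)$ the canonical flag is the given one, so Theorem \ref{old} is a special case.

Second, we determine exactly when a given flag is rigid, provided that its diagonal entries are bricks and are ordered by the existence of intertwiners (Theorem \ref{criterion}). A rigid flag of this kind is always the canonical one. For an ordered diagonal in $B_1(\Omega)$, $d=1$, rigidity holds for arbitrary entries $S_{i,j}$, apart from at most one exceptional point on each line $S_{i,i+1}+\mathbb CR_i$, where $R_i$ is a non-zero intertwiner (Corollary \ref{generic}). Third, Theorem \ref{old} holds for tuples, for semisimple diagonal blocks of any rank, and for superdiagonal entries that intertwine only to higher order (Theorem \ref{higher}). The last section shows that blocks of rank one cannot be demanded in the first result, that the criterion in the second cannot be tested on $2\times2$ blocks, and that the third fails for strongly irreducible blocks.

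The method is linear algebra over the field of meromorphic functions. Bricks and semibricks are borrowed from the representation theory of artin algebras, for which we refer to Ringel's report \cite{ringel}. Proposition \ref{semibrick} is an analogue of Theorem 2.3 of that report, and our construction is akin to the iterated endotop described there. Those results concern abelian categories of finite length. Our modules do not form one, so we give independent proofs. The use of the Kleinecke-Shirokov theorem in Section 4 comes from \cite{jjkm}.

\section{Operators in $B_n(\Omega)$ and their modules}
\subsection{\large \sf Definitions}
An \emph{intertwiner from $T$ to $\tilde T$} is an operator $A$ with $AT^{(k)}=\tilde T^{(k)}A$ for all $k$. It restricts to a holomorphic bundle map $E_T\to E_{\tilde T}$. We call $A$ an \emph{isogeny} if this map is bijective on one fibre, and hence on all fibres outside a proper analytic set. Two tuples are \emph{isogenous} if there are isogenies in both directions. Quasi-similar Cowen-Douglas tuples are isogenous, since injective intertwiners in both directions force the ranks to agree.

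\begin{defn}
A \emph{triangular form} of $T\in B_n(\Omega)$ is a decomposition $\cH=\cH_0\oplus\cdots\oplus\cH_{m-1}$ in which
$$T=\begin{pmatrix}
T_0&S_{0,1}&\cdots&S_{0,m-1}\\
0&T_1&\ddots&\vdots\\
\vdots&\ddots&\ddots&S_{m-2,m-1}\\
0&\cdots&0&T_{m-1}
\end{pmatrix},\qquad T_i\in B_{n_i}(\Omega),\quad \sum_i n_i=n.$$
The entries are $d$-tuples. We write $T_{[i,j]}$ for the compression of $T$ to $\cH_i\oplus\cdots\oplus\cH_j$. The form is \emph{ordered} if, for each $i<m-1$, the ranges of the intertwiners from $T_{i+1}$ to $T_i$ span a dense subspace of $\cH_i$.
\end{defn}

A non-zero intertwiner between tuples of rank one is an isogeny and has dense range. So if all $n_i=1$, being ordered just means that a non-zero intertwiner from $T_{i+1}$ to $T_i$ exists. It is a condition on the diagonal alone. For $d=1$, any upper triangular $n\times n$ matrix with diagonal entries in $B_1(\Omega)$ lies in $B_n(\Omega)$, see \cite{jjkm}.

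\subsection{\large \sf Models}
Let $\K$ be the field of meromorphic functions on $\Omega^*=\{\bar w:w\in\Omega\}$.

\begin{defn}
A \emph{module} is a Hilbert space $X$ which is a complex subspace of a finite dimensional $\K$-vector space $V_X$, such that
\begin{enumerate}
\item $X$ spans $V_X$ over $\K$ and is stable under multiplication by $z_1,\ldots,z_d$;
\item in some (equivalently, every) basis of $V_X$, there is a dense open subset of $\Omega^*$ on which all elements of $X$ are holomorphic and the point evaluations are bounded on $X$.
\end{enumerate}
Its \emph{rank} is $\dim_\K V_X$. A \emph{morphism} $f:X\to Y$ is a $\K$-linear map $V_X\to V_Y$ with $fX\subseteq Y$. It is an \emph{isogeny} if it is a bijection of $V_X$ onto $V_Y$.
\end{defn}

Morphisms are bounded by the closed graph theorem. By a \emph{submodule} of $X$ we always mean a space $X'=X\cap W$, where $W$ is a $\K$-subspace of $V_X$. It is closed, and $X'=X\cap V_{X'}$, where $V_{X'}$ is the $\K$-span of $X'$. In particular, nested submodules of the same rank are equal. Using a basis of $V_X$ that extends a basis of $V_{X'}$, one sees that $X'$ and $X/X'\subseteq V_X/V_{X'}$ are modules. For a morphism $f:X\to Y$ we have the submodules
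$$\ker f=\{x\in X:fx=0\},\qquad \im f=Y\cap fV_X.$$
Note that $V_{\im f}=fV_X$. On the other hand, $\ker f$ need not span the null space of $f$ in $V_X$. We therefore say \emph{injective on $V_X$} when that is what is meant.

\begin{defn}
A non-zero module is a \emph{brick} if each of its non-zero endomorphisms is an isogeny. A \emph{semibrick} is a finite family of bricks with no non-zero morphism between distinct members. A non-zero module is \emph{semisimple} if it is isogenous to a finite direct sum of members of a semibrick, repetitions being allowed.
\end{defn}

Here again isogenous means that there are isogenies in both directions. A module of rank one is a brick, and so is a module isogenous to a brick.

Let $T\in B_n(\Omega)$. Each $x\in\cH$ defines a holomorphic section $z\mapsto\langle x,\cdot\rangle|_{E_T(\bar z)}$ of the bundle of conjugate linear functionals on the fibres, and this section determines $x$. Choose $n$ vectors whose sections are independent at one point. These sections form a frame outside a proper analytic set, and they are a $\K$-basis of the space of meromorphic sections. Thus $\cH$ becomes a module $X_T$ of rank $n$, the \emph{model} of $T$, on which $T^{(k)*}$ is multiplication by $z_k$.

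An intertwiner $A$ from $T$ to $\tilde T$ gives a bundle map, so $A^*$ is a morphism $X_{\tilde T}\to X_T$. Conversely, the adjoint of such a morphism is an intertwiner. The two notions of isogeny correspond. We call $T$ a brick, or semisimple, if $X_T$ is so.

\subsection{\large \sf Flags}
A \emph{flag} in a module $X$ is a chain of submodules $0=X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_m=X$. We always write $Q_p=X_p/X_{p-1}$. In a model, a flag corresponds to the decomposition given by
\begin{equation}\label{corr}
X_p=\cH_{m-p}\oplus\cdots\oplus\cH_{m-1},
\end{equation}
in which the tuple is upper triangular. An intertwiner is upper triangular precisely when its adjoint preserves the flags.

\begin{lem}\label{dict}
For a triangular form of $T$, the spaces \eqref{corr} form a flag in $X_T$. Each $T_{[i,j]}$ is a Cowen-Douglas tuple of rank $n_i+\cdots+n_j$, and its model is $X_{m-i}/X_{m-j-1}$.
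\end{lem}
\begin{proof}
Put $F_i(w)=E_T(w)\cap(\cH_0\oplus\cdots\oplus\cH_{i-1})$. The projection onto $\cH_i$ induces an injection $F_{i+1}(w)/F_i(w)\to E_{T_i}(w)$, which is bijective because $\sum n_i=n$. Hence the $F_i$ have constant rank and are holomorphic sub-bundles. By induction on $i$, the fibres of $F_i$ span $\cH_0\oplus\cdots\oplus\cH_{i-1}$. So $X_{m-i}=X_T\cap W_i$, where $W_i$ is the space of meromorphic sections that vanish on $F_i$.

The projection onto $\cH_i\oplus\cdots\oplus\cH_j$ embeds $F_{j+1}(w)/F_i(w)$ in the joint eigenspace of $T_{[i,j]}$. The latter has dimension at most $n_i+\cdots+n_j$, so the embedding is onto, and these eigenspaces span. The property of having closed range and finite dimensional kernel passes from the diagonal blocks to a triangular matrix. Thus $T_{[i,j]}$ is a Cowen-Douglas tuple with bundle $F_{j+1}/F_i$, and its model spans $W_i/W_{j+1}$. Taking $j=m-1$ gives $V_{X_{m-i}}=W_i$, and the last assertion follows.
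\end{proof}

In one variable the converse holds.

\begin{lem}\label{one}
Let $d=1$ and $T\in B_n(\Omega)$. Every flag in $X_T$ comes from a triangular form of $T$. Consequently every non-zero subquotient of $X_T$ is the model of a Cowen-Douglas operator over $\Omega$.
\end{lem}
\begin{proof}
Call a module $X$ regular if $(z-\lambda)X$ has codimension $\rank X$ for all $\lambda\in\Omega^*$. The module $X_T$ is regular. Let $Y$ be a submodule of a regular module $X$. Multiplication by $z-\lambda$ is injective on every module, in particular on $X/Y$. Hence the codimensions of its ranges in $Y$ and in $X/Y$ are finite and add up to $\rank X$. They do not depend on $\lambda$, by continuity of the Fredholm index.

For $\lambda$ in a dense open set, evaluation at $\lambda$ maps a given module $Z$ onto $\mathbb C^{\rank Z}$ and annihilates $(z-\lambda)Z$. So each of the two codimensions is at least the corresponding rank, and therefore equal to it. Thus all subquotients of $X_T$ are regular. On a regular module of rank $r>0$, the adjoint of multiplication by $z$ is in $B_r(\Omega)$, since the evaluation functionals give a total set of eigenvectors. This proves the first assertion, and Lemma \ref{dict} gives the second.
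\end{proof}

\section{A rigid flag for every operator in $B_n(\Omega)$}
\subsection{\large \sf The semibrick of a module}
Let $\cN(X)$ be the class of modules that admit a non-zero morphism into $X$. For a family $\cC$ of modules put $\cN(\cC)=\bigcup_{C\in\cC}\cN(C)$. Isogenous modules have the same class $\cN$. For a submodule $X'\subseteq X$ and a morphism $f:X\to Y$, we have
\begin{gather}
\cN(X')\subseteq\cN(X)\subseteq\cN(X')\cup\cN(X/X'),\label{n1}\\
\cN(X)\subseteq\cN(\ker f)\cup\cN(\im f).\label{n2}
\end{gather}

\begin{lem}\label{key}
Let $\cC$ be a semibrick and suppose that $\cN(Y)\subseteq\cN(\cC)$. Every non-zero morphism $f:C\to Y$ with $C\in\cC$ is injective on $V_C$.
\end{lem}
\begin{proof}
Since $\im f\in\cN(Y)$, there is a non-zero morphism $g:\im f\to C'$ with $C'\in\cC$. As $V_{\im f}=fV_C$, we have $gf\ne0$. Hence $C'=C$ and $gf$ is an isogeny.
\end{proof}

\begin{prop}\label{semibrick}
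For every non-zero module $X$ there is a semibrick $\cC$, consisting of submodules of $X$, with $\cN(\cC)=\cN(X)$. If two semibricks have the same class $\cN$, then their members are isogenous in pairs.
\end{prop}
\begin{proof}
Start with the family $\{X\}$ and apply the following two operations as long as possible, discarding zero modules.
\begin{enumerate}
\item If a member $C$ has a non-zero endomorphism $f$ that is not an isogeny, replace $C$ by the two modules $\ker f$ and $\im f$.
\item If $f:C\to C'$ is a non-zero morphism between distinct members, replace $C$ by $\ker f$.
\end{enumerate}
By \eqref{n1} and \eqref{n2}, neither operation changes the class $\cN$ of the family. The new members have smaller rank than $C$, so $\sum_C3^{\rank C}$ decreases at each step. The process therefore stops, and it stops at a semibrick.

Now suppose $\cN(\cC)=\cN(\cC')$ and let $C\in\cC$. There are non-zero morphisms $f:C\to C'$ and $f':C'\to C''$ with $C'\in\cC'$ and $C''\in\cC$. By Lemma \ref{key} they are injective on $V_C$ and $V_{C'}$. Thus $f'f\ne0$, so $C''=C$ and both are isogenies. The argument is symmetric, and distinct members of a semibrick are not isogenous.
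\end{proof}

For a semibrick $\cC$ and a module $Y$, define the \emph{trace} and the \emph{reject} of $\cC$ in $Y$ to be the submodules
$$\Tr Y=Y\cap\sum_{C\in\cC}\ \sum_{f:C\to Y}fV_C,\qquad \Rej Y=\bigcap_{C\in\cC}\ \bigcap_{g:Y\to C}\ker g.$$
They do not change if the members of $\cC$ are replaced by isogenous modules. Every morphism $Y\to Y'$ maps $\Tr Y$ into $\Tr Y'$ and $\Rej Y$ into $\Rej Y'$.

Let $X\ne0$, take $\cC$ with $\cN(\cC)=\cN(X)$, and put
\begin{equation}\label{series}
Y_0=X,\qquad Y_{k+1}=\Rej Y_k.
\end{equation}
If $Y_k\ne0$, then $Y_k\in\cN(\cC)$, so $Y_{k+1}$ has smaller rank. Hence $Y_k=0$ for large $k$. Also $\Tr Y_0\ne0$, because $\cC\subseteq\cN(X)$. Let $\ell$ be the largest index with $\Tr Y_\ell\ne0$, and set
$$s(X)=\Tr Y_\ell.$$
By Proposition \ref{semibrick}, this non-zero submodule depends only on $X$.

\begin{prop}\label{ss}
The module $s(X)$ is isogenous to a direct sum of members of $\cC$.
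\end{prop}
\begin{proof}
The endomorphisms of a brick form a domain. It is a subring of a matrix ring over $\K$, so it satisfies a polynomial identity. Such a domain is a left and right Ore domain \cite[\S10]{lam}. That is, finitely many fractions $c^{-1}r$ have a common right denominator, and finitely many fractions $rc^{-1}$ have a common left denominator.

Write $Y=Y_\ell$. Consider systems of morphisms $f_a:C_a\to Y$ and $g_a:Y\to C_a$, with $C_a\in\cC$, such that
$$c_a:=g_af_a\ne0,\qquad g_af_b=0\quad(a\ne b).$$
Each $c_a$ is an isogeny, so a system has at most $\rank Y$ pairs. Take a maximal one. The $\K$-linear map $e=1-\sum_af_ac_a^{-1}g_a$ on $V_Y$ is idempotent, and $g_ae=0$, $ef_a=0$ for all $a$.

We claim that $ef=0$ for every morphism $f:C\to Y$ with $C\in\cC$. Suppose not. We have $g_af=0$ unless $C_a=C$. Clearing the denominators of the fractions $c_a^{-1}(g_af)$, we find a non-zero endomorphism $b$ of $C$ such that $f'=efb$ is a morphism $C\to Y$. It is non-zero. Since $\Tr Y_{\ell+1}=0$, it does not map into $\Rej Y$. So $gf'\ne0$ for some morphism $g$ from $Y$ to a member of $\cC$, and this member must be $C$. Clearing the denominators of the fractions $(gf_a)c_a^{-1}$, we find a non-zero endomorphism $b'$ of $C$ such that $g'=b'ge$ is a morphism $Y\to C$. Now $g'f'=b'gf'\ne0$, while $g'f_a=0$ and $g_af'=0$ for all $a$. This contradicts maximality and proves the claim.

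Let $D=\bigoplus_aC_a$. By the claim, $(f_a):D\to s(X)$ maps $V_D$ onto $V_{s(X)}$. Its composition with $(g_a):s(X)\to D$ is the isogeny $\bigoplus_ac_a$. Hence both morphisms are isogenies.
\end{proof}

\subsection{\large \sf Rigidity}
We now iterate the construction.

\begin{defn}
The \emph{canonical flag} of a non-zero module $X$ is defined by $X_0=0$ and $X_{p+1}/X_p=s(X/X_p)$, continued until $X$ is reached. The \emph{canonical decomposition} of $T\in B_n(\Omega)$ is the decomposition \eqref{corr} given by the canonical flag of $X_T$.
\end{defn}

\begin{thm}\label{main}
Let $T\in B_n(\Omega)$ be arbitrary, and write it as an upper triangular matrix with respect to its canonical decomposition $\cH_0\oplus\cdots\oplus\cH_{m-1}$.
\begin{enumerate}
\item[(i)] The quotients $Q_p$ of the canonical flag are semisimple. If $d=1$, the decomposition is a triangular form, and each $T_i$ is isogenous to a direct sum of Cowen-Douglas bricks, any two of which are equal or have no non-zero intertwiner.
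\item[(ii)] Suppose that $\tilde T\in B_n(\Omega)$ is isogenous to $T$, for instance quasi-similar to $T$. Then its canonical decomposition also has $m$ terms, the corresponding quotients are isogenous, and every intertwiner between $T$ and $\tilde T$ is upper triangular.
\item[(iii)] Every unitary intertwiner from $T$ to $\tilde T$ is diagonal.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Propositions \ref{semibrick} and \ref{ss} and Lemma \ref{one}.

For (ii), let $X$ and $\tilde X$ be any non-zero modules with isogenies $u:X\to\tilde X$ and $v:\tilde X\to X$. Then $\cN(X)=\cN(\tilde X)$, so the same semibrick can be used for both. Every morphism $X\to\tilde X$ maps $Y_k$ into $\tilde Y_k$, by induction on $k$, and hence $\Tr Y_k$ into $\Tr\tilde Y_k$. The same holds in the other direction. Applying this to $u$ and $v$, we see that $\Tr Y_k$ and $\Tr\tilde Y_k$ have the same rank for all $k$. Therefore $\ell=\tilde\ell$, and all morphisms between $X$ and $\tilde X$ respect $s(X)$ and $s(\tilde X)$. Moreover, $u$ and $v$ induce isogenies between these submodules, and between $X/s(X)$ and $\tilde X/s(\tilde X)$. Induction on the rank shows that the canonical flags have the same length and isogenous quotients, and that all morphisms preserve them.

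For (iii), both $U$ and $U^*=U^{-1}$ are upper triangular by (ii).
\end{proof}

\begin{rem}
Taking $\tilde T=T$ shows that the canonical flag is hyperinvariant. It has length one if and only if $T$ is semisimple. Indeed, a semisimple $X$ has $\Rej X=0$ and $\Tr X=X$, and the converse is Proposition \ref{ss}. For $d>1$ the diagonal blocks are adjoints of multiplication tuples on the modules $Q_p$, but we do not claim that they are Cowen-Douglas tuples.
\end{rem}

\section{Rigidity of a given flag}
\subsection{\large \sf A necessary and sufficient condition}
Call a flag \emph{descending} if $\cN(Q_{p+1})\subseteq\cN(Q_p)$ for all $p$. By \eqref{n1}, we then have $\cN(X)=\cN(X_1)$. The flag of an ordered triangular form is descending, because the morphisms $Q_{p+1}\to Q_p$ have no common kernel in $Q_{p+1}$. Call a flag \emph{stable} if every endomorphism of every subquotient $X_q/X_p$ preserves the flag induced on it.

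\begin{lem}\label{iso}
Consider a descending flag in $X$ whose quotients are bricks. If $C$ is a brick with $\cN(C)=\cN(X)$, then every non-zero morphism $f:C\to Q_p$ is an isogeny.
\end{lem}
\begin{proof}
We have $\cN(Q_p)\subseteq\cN(C)$. So $f$ is injective on $V_C$ by Lemma \ref{key}, and there is a non-zero morphism $g:Q_p\to C$. Then $fg$ is a non-zero endomorphism of the brick $Q_p$, and hence $f$ is onto $V_{Q_p}$.
\end{proof}

\begin{prop}\label{stable}
Suppose that $(X_p)$ is a stable descending flag in $X$ whose quotients are bricks. Then it is the only descending flag in $X$ whose quotients are bricks, and it is the canonical flag.
\end{prop}
\begin{proof}
The hypotheses pass to $X/X_1$. For both assertions it therefore suffices to identify the first term.

{\sf Step 1: Uniqueness.} Let $(\tilde X_p)$ be another descending flag whose quotients are bricks, so that $\cN(\tilde X_1)=\cN(X)$. Let $j$ be least with $\tilde X_1\subseteq X_j$. By Lemma \ref{iso}, the induced morphism $\tilde X_1\to Q_j$ is an isogeny. Hence
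\begin{equation}\label{split}
V_{X_j}=V_{X_{j-1}}\oplus V_{\tilde X_1}.
\end{equation}
If $j=1$, this gives $\tilde X_1=X_1$. Suppose $j\ge2$, and let $k$ be least with $X_j\subseteq\tilde X_k$. By \eqref{split}, $k\ge2$. The induced morphism $h:X_j\to\tilde Q_k$ is non-zero and vanishes on $\tilde X_1$. Since $\im h\in\cN(\tilde Q_k)\subseteq\cN(\tilde X_1)$, we may compose $h$ with a non-zero morphism $\im h\to\tilde X_1$. This gives a non-zero morphism $g:X_j\to\tilde X_1$ that vanishes on $\tilde X_1$. Regard $g$ as an endomorphism of $X_j$. By stability, $gX_{j-1}\subseteq X_{j-1}\cap\tilde X_1=0$. Now \eqref{split} gives $g=0$, a contradiction.

{\sf Step 2: $s(X)=X_1$.} We use the semibrick whose only member is $C=X_1$. For a submodule $Y\supseteq X_1$, let $j(Y)\ge1$ be the least $j$ with $\Tr Y\subseteq X_j$. For this $j$ there is a morphism $f:C\to Y\cap X_j$ which induces a non-zero morphism $C\to Q_j$, and the latter is an isogeny by Lemma \ref{iso}. Thus $V_{X_j}=V_{X_{j-1}}\oplus fV_C$, and in particular
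\begin{equation}\label{up}
Y\supseteq X_{j(Y)-1}\quad\Longrightarrow\quad Y\supseteq X_{j(Y)}.
\end{equation}

Consider the series \eqref{series}. Suppose that $Y_k\supseteq X_1$, that $j=j(Y_k)\ge2$, and that $Y_k\supseteq X_j$. Choose $f$ as above. For any morphism $g:Y_k\to C$, the map $fg$ restricts to an endomorphism of $X_j$, and so preserves $X_{j-1}$. Since $f$ is injective modulo $V_{X_{j-1}}$, it follows that $gX_{j-1}=0$. Therefore $Y_{k+1}\supseteq X_{j-1}\supseteq X_1$. As $j(Y_{k+1})\le j$, \eqref{up} shows that $Y_{k+1}\supseteq X_{j(Y_{k+1})}$.

We can start this argument at $Y_0=X$ and repeat it as long as $j(Y_k)\ge2$. The series ends in $0$, so we reach an index $k$ with $\Tr Y_k=X_1$. Any later non-zero trace is a submodule of $X_1$ containing the range of a non-zero endomorphism of this brick, and so equals $X_1$. Thus $s(X)=X_1$.
\end{proof}

\begin{thm}\label{criterion}
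Let $T\in B_n(\Omega)$ be in an ordered triangular form whose diagonal entries are bricks, for instance of rank one. The following are equivalent.
\begin{enumerate}
\item[(i)] If $\tilde T$ is in an ordered triangular form whose diagonal entries are bricks, then every unitary intertwiner from $T$ to $\tilde T$ is diagonal.
\item[(ii)] If such a $\tilde T$ is isogenous to $T$, then it has the same number of blocks, and every intertwiner between $T$ and $\tilde T$ is upper triangular.
\item[(iii)] For all $i<j$, the commutant of $T_{[i,j]}$ consists of upper triangular operators.
\end{enumerate}
When these conditions hold, the given form is the canonical decomposition of $T$.
\end{thm}
\begin{proof}
The implication (ii)$\Rightarrow$(i) is immediate.

(i)$\Rightarrow$(iii): Suppose that $A$ commutes with $T_{[i,j]}$ and is not upper triangular. After adding a scalar, we may assume that $A$ is invertible. For $i\le l<j$, replace the invariant subspace $\cH_0\oplus\cdots\oplus\cH_l$ by
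$$\cH_0\oplus\cdots\oplus\cH_{i-1}\oplus A(\cH_i\oplus\cdots\oplus\cH_l).$$
This gives a different chain of invariant subspaces of $T$, whose diagonal entries are similar to the old ones. It is thus an ordered triangular form whose diagonal entries are bricks. The identity is a unitary intertwiner between the two forms, and it is not diagonal.

(iii)$\Rightarrow$(ii): By Lemma \ref{dict}, the flag $(X_p)$ of $X=X_T$ is stable. So it is canonical by Proposition \ref{stable}. Let $u:X\to\tilde X$ and $v:\tilde X\to X$ be isogenies, where $\tilde X=X_{\tilde T}$, and put $X'_p=\tilde X\cap uV_{X_p}$. Then $V_{X_p'}=uV_{X_p}$. The isogeny $vu$ preserves the flag of $X$, so $vV_{X'_p}=V_{X_p}$. Hence $u$ and $v$ induce isogenies between all corresponding subquotients of the flags $(X_p)$ and $(X_p')$.

It follows that $(X'_p)$ is descending and that its quotients are bricks. It is also stable. Indeed, if $e$ is an endomorphism of $X'_q/X'_p$, then $veu$ preserves the flag of $X_q/X_p$, and therefore $e$ preserves that of $X'_q/X'_p$. By Proposition \ref{stable}, $(X_p')$ is the given flag of $\tilde X$ and is canonical. Now (ii) follows from Theorem \ref{main}.
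\end{proof}

Condition (iii) can be verified by a test on the superdiagonal. We say that $S_{i,i+1}$ is \emph{degenerate} if there are a non-zero intertwiner $A$ from $T_i$ to $T_{i+1}$ and an operator $Z$ on $\cH_{i+1}$ such that
$$AS^{(k)}_{i,i+1}=T^{(k)}_{i+1}Z-ZT^{(k)}_{i+1},\qquad 1\le k\le d.$$
Equivalently, some intertwiner $(A\ \ Z)$ from $T_{[i,i+1]}$ to $T_{i+1}$ does not vanish on $\cH_i$.

\begin{prop}\label{local}
In the setting of Theorem \ref{criterion}, conditions {\rm(i)--(iii)} hold if no superdiagonal entry is degenerate.
\end{prop}
\begin{proof}
The hypothesis passes to each $T_{[i,j]}$. So it is enough to show that every endomorphism $e$ of $X=X_T$ preserves the flag. If not, let $p$ be least with $eX_p\not\subseteq X_p$, and let $q>p$ be least with $eX_p\subseteq X_q$. Then $e$ induces a morphism $Q_p\to X_q/X_{q-2}$ whose composition with the projection onto $Q_q$ is non-zero. This composition is an isogeny, by Lemma \ref{iso} applied to $X/X_{p-1}$. The flag is descending, so there is a non-zero morphism $Q_{q-1}\to Q_p$. Composing, we get a morphism $Q_{q-1}\to X_q/X_{q-2}$ whose range is not contained in $Q_{q-1}$. Its adjoint shows that $S_{m-q,m-q+1}$ is degenerate.
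\end{proof}

We shall use the Kleinecke-Shirokov theorem \cite{kl}: if a commutator $LZ-ZL$ commutes with $L$, then it is quasi-nilpotent.

\begin{cor}\label{generic}
Let $d=1$, let $T_0,\ldots,T_{n-1}\in B_1(\Omega)$, and let $R_i$ be a non-zero intertwiner from $T_{i+1}$ to $T_i$. Let the entries $S_{i,j}$ be arbitrary operators. For each $i$ there is at most one $t\in\mathbb C$ for which $S_{i,i+1}+tR_i$ is degenerate. Consequently, among the triangular matrices with this diagonal, those satisfying the conditions of Theorem \ref{criterion} are norm dense.
\end{cor}
\begin{proof}
Write $S=S_{i,i+1}$ and $R=R_i$. Suppose that $A_1(S+t_1R)$ and $A_2(S+t_2R)$ are commutators with $T_{i+1}$, where $A_1,A_2$ are non-zero intertwiners from $T_i$ to $T_{i+1}$. Intertwiners act on the line bundles by scalar functions, so $A_1RA_2=A_2RA_1$. The operators $A_1R$ and $A_2R$ commute with $T_{i+1}$. Hence
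$$A_2RA_1(S+t_1R)-A_1RA_2(S+t_2R)=(t_1-t_2)A_1RA_2R$$
is a commutator with $T_{i+1}$ that commutes with $T_{i+1}$. It is therefore quasi-nilpotent. But the isogeny $A_1RA_2R$ has a non-zero eigenvalue, so $t_1=t_2$.
\end{proof}

\subsection{\large \sf Flag structures of higher rank and higher order}
Given a triangular form and an index $i$, define commuting maps on the operators $\cH_{i+1}\to\cH_i$ by $\sigma_k(Z)=T_i^{(k)}Z-ZT_{i+1}^{(k)}$. For a multi-index $\alpha\ge0$, put $\sigma^\alpha=\sigma_1^{\alpha_1}\cdots\sigma_d^{\alpha_d}$.

\begin{defn}
A triangular form is a \emph{generalized flag structure} if, for each $i<m-1$, those of the operators $\sigma^\alpha(S^{(k)}_{i,i+1})$ which are intertwiners from $T_{i+1}$ to $T_i$ have ranges spanning a dense subspace of $\cH_i$.
\end{defn}

Such a form is ordered. The basic case is that in which the $S^{(k)}_{i,i+1}$ are themselves intertwiners with jointly dense range. For $d=1$ and diagonal entries of rank one, it suffices that $S_{i,i+1}\ne0$ and $\sigma_1^r(S_{i,i+1})=0$ for some $r$. The class $\mathcal FB_n(\Omega)$ is the case $r=1$.

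\begin{lem}\label{top}
Let $T$ have a generalized flag structure with $T_{m-1}$ semisimple. Every intertwiner from $T$ to $T_{m-1}$ vanishes on $\cH_0\oplus\cdots\oplus\cH_{m-2}$.
\end{lem}
\begin{proof}
Put $L=T_{m-1}$. We first show that if $N\ne0$ commutes with $L$, then $NF$ is not quasi-nilpotent for some $F$ commuting with $L$. Let $u:X_L\to D$ and $v:D\to X_L$ be isogenies, where $D$ is a direct sum of members of a semibrick. The endomorphism $uN^*v$ of $D$ has a non-zero entry $\pi uN^*v\iota$, where $\iota$ is the inclusion of a summand and $\pi$ is the projection onto a summand. The two summands are copies of the same brick, so this entry is an isogeny and is not nilpotent. Define $F$ by $F^*=v\iota\pi u$. Then $NF$ is not nilpotent. Since the fibres of $E_L$ are total and have a fixed finite dimension, $NF$ has a non-zero eigenvalue on one of them.

Now let $(A_0\ \cdots\ A_{m-1})$ be an intertwiner from $T$ to $L$, and suppose that its first non-zero entry is $A_j$ with $j<m-1$. Put $\tau_k(Z)=L^{(k)}Z-ZT^{(k)}_{j+1}$. Comparing entries in columns $j$ and $j+1$, we find that $A_j$ is an intertwiner from $T_j$ to $L$, and that $A_jS^{(k)}_{j,j+1}=\tau_k(A_{j+1})$. So for $R=\sigma^\alpha(S^{(k)}_{j,j+1})$ we have
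$$A_jR=\tau_k(Z),\qquad Z=\tau^\alpha(A_{j+1}).$$
Suppose that $R$ is an intertwiner, and let $W$ be any intertwiner from $L$ to $T_{j+1}$. Then $N=A_jRW$ commutes with $L$. For every $F$ commuting with $L$,
$$NF=L^{(k)}(ZWF)-(ZWF)L^{(k)}$$
is quasi-nilpotent by the Kleinecke-Shirokov theorem. Hence $N=0$. The ranges of the operators $W$ span a dense subspace of $\cH_{j+1}$, since the form is ordered, and the ranges of the operators $R$ span a dense subspace of $\cH_j$. Thus $A_j=0$, a contradiction.
\end{proof}

\begin{thm}\label{higher}
Let $T,\tilde T\in B_n(\Omega)$ have generalized flag structures with semisimple diagonal entries, of any ranks. If $T$ and $\tilde T$ are isogenous, then they have the same number of blocks, every intertwiner between them is upper triangular, and every unitary intertwiner is diagonal.

If the diagonal entries of $T$ are bricks, then $T$ satisfies the conditions of Theorem \ref{criterion}. In particular, the given flag of an operator in $\mathcal FB_n(\Omega)$ is its canonical flag.
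\end{thm}
\begin{proof}
Let $X=X_T$. The module $X_1$ is isogenous to a direct sum of members of a semibrick $\cC$, and we may assume that each member occurs. The flag is descending, so $\cN(X)=\cN(X_1)=\cN(\cC)$. We claim that $X_1=\Tr X$. The inclusion $X_1\subseteq\Tr X$ is clear. Conversely, let $f:C\to X$ be a morphism with $C\in\cC$. There is a morphism $g:X_1\to C$ with $gV_{X_1}=V_C$. By Lemma \ref{top}, $fg$ maps into $X_1$, and hence so does $f$.

The same holds for $\tilde X=X_{\tilde T}$, and by Proposition \ref{semibrick} we may use the same semibrick. So all morphisms between $X$ and $\tilde X$ respect $X_1$ and $\tilde X_1$. These submodules therefore have equal rank, and $X/X_1$ is isogenous to $\tilde X/\tilde X_1$. If the quotients are non-zero, they are the models of the tuples obtained by deleting the last block, which satisfy the same hypotheses. The first assertion follows by induction.

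For the second, Lemma \ref{top} applied to $T_{[i,i+1]}$ shows that $S_{i,i+1}$ is not degenerate. Now use Proposition \ref{local}.
\end{proof}

Thus, when the diagonal entries are bricks, a hypothesis on the superdiagonal is needed for only one of the two tuples. The other need only be ordered.

\subsection{\large \sf A complete set of unitary invariants}
Suppose that the canonical decomposition of $T\in B_n(\Omega)$ is a triangular form with diagonal entries of rank one. Fix $w_0\in\Omega$. Near $w_0$, choose holomorphic sections $t_i$ of $E_{T_i}$ normalized, as in \cite{cs}, by $\langle t_i(w),t_i(w_0)\rangle=1$. Put
$$b^{(k)}_{i,j}(w)=\langle S^{(k)}_{i,j}t_j(w),t_i(w)\rangle,\qquad i<j.$$
The following extends the classification in \cite{jjkm} to all such tuples, and the deduction from rigidity is of the same kind as there.

\begin{thm}
Two such tuples $T$ and $\tilde T$ are unitarily equivalent if and only if $\mathcal K_{T_i}=\mathcal K_{\tilde T_i}$ for all $i$ and there are unimodular constants $\lambda_i$ with
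$$\lambda_ib^{(k)}_{i,j}=\lambda_j\tilde b^{(k)}_{i,j}\quad\text{near }w_0,\qquad i<j,\ 1\le k\le d.$$
The tuple $T$ is irreducible if and only if the graph on $\{0,\ldots,n-1\}$ with edges $\{i,j\}$, $S_{i,j}\ne0$, is connected.
\end{thm}
\begin{proof}
A unitary intertwiner $U_i$ from $T_i$ to $\tilde T_i$ exists precisely when the curvatures agree. It satisfies $U_it_i=\phi_i\tilde t_i$ with $\phi_i$ holomorphic. The normalization gives $\phi_i(w)\overline{\phi_i(w_0)}=1$, so $\phi_i$ is a unimodular constant $\lambda_i$. Any such constant can be obtained by rescaling $U_i$. We have
$$\big\langle(U_iS^{(k)}_{i,j}-\tilde S^{(k)}_{i,j}U_j)t_j(w),\tilde t_i(w')\big\rangle\Big|_{w'=w}=\lambda_ib^{(k)}_{i,j}(w)-\lambda_j\tilde b^{(k)}_{i,j}(w).$$
The inner product is holomorphic in $w$ and anti-holomorphic in $w'$, so it vanishes for $w'=w$ only if it vanishes identically. Hence $\bigoplus U_i$ is an intertwiner exactly when the stated equations hold. By Theorem \ref{main}, there are no other unitary intertwiners.

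An orthogonal projection commuting with $T$ is upper triangular, and hence diagonal. Its diagonal entries are $0$ or $I$, since each $T_i$ is a brick. This gives the last assertion.
\end{proof}

\section{Three examples}
In this section $d=1$. Let $\Delta=\{z:|z-\frac12|<1\}$, and let $M$ be multiplication by $z$ on the Hardy space $H^2$ of $\Delta$. For $n\ge1$ and $\lambda\in\Delta$ close to $\frac32$, the only solution of $z^n=\lambda^n$ in $\overline\Delta$ is $\lambda$. So the kernel function at $\lambda$ spans an eigenspace of $(M^n)^*$. An operator $A$ commuting with $M^n$ therefore satisfies $(Af)(\lambda)=(A1)(\lambda)f(\lambda)$ for such $\lambda$, and hence on all of $\Delta$. Thus the commutant of $M^n$ consists of the multiplications by functions in $H^\infty(\Delta)$.

\subsection{\large \sf Blocks of higher rank cannot be avoided}
The following shows that no assignment of flags can satisfy Theorem \ref{main}(ii) and have diagonal entries of rank one, even on strongly irreducible operators.

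\begin{prop}
For every $n\ge2$ there is a strongly irreducible operator in $B_n(\Omega)$, $\Omega=\{|w|<2^{-n}\}$, such that no triangular form with more than one block is preserved by its commutant.
\end{prop}
\begin{proof}
The operator $T=(M^n)^*$ is in $B_n(\Omega)$, and its commutant has no idempotents other than $0$ and $I$. By Beurling's theorem, a proper subspace invariant under the commutant is $(\theta H^2)^\perp$ for an inner function $\theta$. If this subspace meets $E_T(w)$ non-trivially, then the intersection contains an eigenvector of $M^*$. So $\bar w=\lambda^n$ for a zero $\lambda$ of $\theta$. This happens for only countably many $w$, and therefore the restriction of $T$ is not a Cowen-Douglas operator over $\Omega$.
\end{proof}

\subsection{\large \sf Strong irreducibility cannot replace semisimplicity}
Let $L\in B_1(\Omega)$ and $N=\big(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\big)$. The operator $J=L\otimes I+I\otimes N$ is strongly irreducible \cite{jjkm}. Consider
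$$T=\begin{pmatrix}J&I\\0&J\end{pmatrix}=L\otimes I\otimes I+I\otimes N\otimes I+I\otimes I\otimes N.$$
Its superdiagonal entry is an invertible intertwiner. Yet the unitary that interchanges the two factors $\mathbb C^2$ commutes with $T$ and is not diagonal. So Theorem \ref{higher} fails for strongly irreducible diagonal entries.

\subsection{\large \sf Rigidity cannot be tested on adjacent blocks}
One might hope that in Theorem \ref{criterion}(iii) it is enough to take $j=i+1$. It is not.

\begin{prop}
There is an operator $T\in B_3(\Omega)$, in an ordered triangular form with diagonal entries of rank one, such that the commutants of $T_{[0,1]}$ and $T_{[1,2]}$ are upper triangular but that of $T$ is not.
\end{prop}
\begin{proof}
Let $\Omega$ be a small disc centred at $1$, so that $(M^2)^*\in B_1(\Omega)$. Choose distinct points $\zeta_1,\zeta_2\in\partial\Delta$ with $-\zeta_1,-\zeta_2\in\Delta$. Let $\theta_j$ be a singular inner function whose measure is a point mass at $\zeta_j$. Write $\pi_j:H^2\to\mathcal Q_j=H^2/\theta_jH^2$ for the quotient map, and $N_j$ for the operator induced by $M$ on $\mathcal Q_j$. The spectrum of $N_j$ is $\{\zeta_j\}$, and $N_j-\zeta_j$ is injective with dense range \cite[Lecture III]{nik}.

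Using the Riesz calculus, define a bounded operator $u:H^2\to\mathcal Q_1$ by $uf=f(-N_1)\pi_1(1)$. Then $uM=-N_1u$. Factoring out the zero of $f$ at $-\zeta_1$ shows that $u$ is injective. Fix a non-zero bounded functional $\varphi$ on $\mathcal Q_2$, and define $W$ on $H^2\oplus H^2$ by
$$W(x,y)=\big(-Mx+\varphi(\pi_2y)1,\ My\big).$$
Since $N_1$ and $N_2$ have disjoint spectra, Rosenblum's theorem \cite{ros} gives an operator $G:\mathcal Q_2\to\mathcal Q_1$ with $N_1G-GN_2=\varphi(\cdot)\,u(1)$. The operator $U(x,y)=ux+G\pi_2y$ then satisfies $UW=N_1U$. Hence the closed subspace
$$X=\{(h,x,y)\in H^2\oplus H^2\oplus H^2:\ \pi_1h=U(x,y)\}$$
is invariant under $\Lambda=M\oplus W$. So are its subspaces $X_2=\{y=0\}$ and $X_1=\{x=y=0\}$. The coordinates $h/\theta_1$, $x$ and $y$ identify $X_1$, $X_2/X_1$ and $X/X_2$ with $H^2$, and $\Lambda$ acts on them as $M$, $-M$ and $M$. Thus $T=(\Lambda^2|_X)^*$ is in an ordered triangular form, with three diagonal entries similar to $(M^2)^*$.

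The map $(h,x,y)\mapsto(0,0,\theta_2h)$ sends $X$ into itself, commutes with $\Lambda$, and does not preserve $X_1$. So the commutant of $T$ is not upper triangular. It remains to examine the two compressions.

{\sf Step 1: The space $X_2$.} The restriction to $X_1$ of an operator commuting with $\Lambda^2|_{X_2}$ has the form $(\theta_1f,0,0)\mapsto(\alpha f,\beta f,0)$ with $\alpha,\beta\in H^\infty(\Delta)$. Here $\pi_1(\alpha f)=u(\beta f)$ for all $f\in H^2$. Taking $f=1$ and $f=z$ gives $N_1u\beta=-N_1u\beta$. Since $N_1$ and $u$ are injective, $\beta=0$. So $X_1$ is preserved.

{\sf Step 2: The space $X/X_1$.} We identify it with $H^2\oplus H^2$, on which $\Lambda$ acts as $W$. Suppose that some operator commuting with $W^2$ does not preserve the first summand. Its second coordinate $g$ satisfies $gW^2=M^2g$, and $g(x,0)=\alpha x$ with $0\ne\alpha\in H^\infty(\Delta)$. Put $g'=Mg-gW$. Then $g'W=-Mg'$, and $g'(x,y)=\psi x+Zy$ for some operator $Z$, where $\psi=2z\alpha\ne0$. Therefore
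$$ZMy+MZy=-\varphi(\pi_2y)\psi,\qquad y\in H^2.$$
The operator $y\mapsto Z(\theta_2y)$ thus anticommutes with $M$. It commutes with $M^2$, so it is a multiplication, and hence it is zero. We may then write $Z=Z_0\pi_2$. Evaluating the last identity at $\lambda\in\Delta\setminus\{-\zeta_2\}$ gives
$$(Z_0c)(\lambda)=-\psi(\lambda)\,\varphi\big((N_2+\lambda)^{-1}c\big),\qquad c\in\mathcal Q_2.$$
The left side is holomorphic at $-\zeta_2$. Let $r\ge0$ be the order of vanishing of $\psi$ at that point. Then
$$\varphi\big((N_2+\lambda)^{-1}c\big)=\sum_{l\ge0}(-1)^l\,\varphi\big((N_2-\zeta_2)^lc\big)\,(\lambda+\zeta_2)^{-l-1}$$
has a pole of order at most $r$, so $\varphi((N_2-\zeta_2)^rc)=0$ for all $c$. This is impossible, because $N_2-\zeta_2$ has dense range and $\varphi\ne0$.
\end{proof}

\end{document}
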